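# The spectral gap of the giant component: sharp constant, Gumbel fluctuations and localization on a single tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $c>1$ and consider the Laplacian of the giant component of $G(n,c/n)$. We show that its smallest positive eigenvalue is $(\kappa^2+o(1))(\log n)^{-2}$ for an explicit constant $\kappa=\kappa(c)$. The smallest eigenvalues form a Poisson process on the scale $(\log n)^{-3}$, and each corresponding eigenvector concentrates on a single tree hanging off the 2-core. As a consequence, simple random walk on the giant component has relaxation time $(2\kappa^{-2}+o(1))(\log n)^2$. Earlier work, going back to Fountoulakis–Reed and Benjamini–Kozma–Wormald, determined only the order of magnitude. The fluctuation and localization results rest on an environment changing argument modeled on that of Ding and Xu.

## 1. Introduction

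Fix $c>1$ and let $\mathcal C_n$ be the largest component of the Erdős–Rényi graph $G(n,c/n)$. Its Laplacian $Lf(v)=\sum_{u\sim v}(f(v)-f(u))$ has positive eigenvalues $\lambda_1\le\lambda_2\le\cdots$, with orthonormal eigenvectors $w_1,w_2,\dots$. Thus $\lambda_1$ is the spectral gap and $w_1$ is the Fiedler vector. The graph consists of its 2-core $\mathcal C^\circ$ together with a pendant tree $T_r$ rooted at each $r\in\mathcal C^\circ$.

Let $\mu\in(0,1)$ solve $\mu e^{-\mu}=ce^{-c}$, and put
$$b=\log\frac1\mu,\qquad \kappa=\int_\mu^1\Big(\frac1z-1\Big)\sqrt{\frac{\log(1/z)}{\log(z/\mu)+\mu-z}}\;dz. \tag{1.1}$$

**Theorem 1.1.** *There is a deterministic sequence $a_n=(1+o(1))\log n$ such that the following holds for every fixed $k$.*

*(a) The vector $(\kappa\lambda_j^{-1/2}-a_n)_{j\le k}$ converges in law to the $k$ largest points of a Poisson process of intensity $e^{-x}dx$. In particular, $\lambda_1(\log n)^2\to\kappa^2$ in probability, and $\kappa\lambda_1^{-1/2}-a_n$ is asymptotically Gumbel.*

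*(b) With high probability there are distinct $r_1,\dots,r_k\in\mathcal C^\circ$ such that $|T_{r_j}|\le C\log n$ and $\sum_{v\in T_{r_j}}w_j(v)^2=1-o(1)$ for all $j\le k$.*

Let $t_{\rm rel}$ be the relaxation time of simple random walk on $\mathcal C_n$. That is, $1-1/t_{\rm rel}$ is the second largest eigenvalue of the transition matrix.

**Corollary 1.2.** *We have $t_{\rm rel}/(\log n)^2\to2/\kappa^2$ in probability.*

The optimal trees are not bare paths. Bare paths would give the constant $\frac\pi2(b+\mu)$, whereas (2.5) and Jensen's inequality give $\kappa\le\frac\pi2b\sqrt{1-\mu}$.

### 1.1 Background and related results

Fountoulakis and Reed [10] and Benjamini, Kozma and Wormald [3] proved that the mixing time of $\mathcal C_n$ has order $(\log n)^2$. Their estimates give the same order for the relaxation time. Ding, Lubetzky and Peres [7] found the order in the near-critical regime. From a typical starting point the walk mixes in time of order $\log n$, with cutoff [4], so the worst case is governed by rare traps.

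The same traps appear in the density of states near zero. Bray and Rodgers [6] predicted a Lifshitz tail $\exp(-a\lambda^{-1/2})$. Samukhin, Dorogovtsev and Mendes [16] analyzed the coefficient for random networks by a non-rigorous study of the tree recursion, which is a precursor of the computation behind (1.1). The exponent $1/2$ was proved for $c<1$ in [15], and more recently for $c>1$ in [11]. In statistics, dangling trees are the standard explanation for the failure of spectral clustering on sparse graphs [18].

Poisson statistics and localization are known at the top of the adjacency spectrum [1, 12], where the traps are vertices of large degree. To our knowledge, the constant, the fluctuations and the localization in Theorem 1.1 were all open.

### 1.2 Future directions

We leave the following questions open.

- Determine the limit of the worst-case mixing time divided by $(\log n)^2$.
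- Find the lower-order terms of $a_n$.
- Extend the Poisson limit to the normalized Laplacian, for which we prove only Corollary 1.2.

### 1.3 A word on proof strategy

A pendant tree acts on the core through a single number, its effective mass. A large deviation estimate for this mass yields $\kappa$. That estimate is too coarse for localization, since it allows many trees to be nearly tied, and an eigenvector could spread over all of them.

Following Ding and Xu [9], we do not try to sharpen the asymptotics. We instead compare the tail of the mass with itself by modifying the tree. Adding an edge above the root shows that the tail is exponential up to a periodic factor. Attaching leaves where the eigenfunction is large removes that factor. This is Section 2.

In Section 3 we show that the core creates no competing traps. A long stretch of the core has at least two exits, and this makes it strictly less efficient than a pendant tree. Section 4 deduces Theorem 1.1, and Section 5 treats simple random walk.

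### 1.4 Comparison to earlier works

Ding and Xu study a random walk among Bernoulli obstacles. They delete an obstacle near a heavily visited site and count preimages. This shows that the tail of the local survival probability is not too light, so that few regions compete with the best one. We take from them this idea and the route from tail comparison to spacing to localization. Their comparison loses polylogarithmic factors. Ours is asymptotically exact, which is why it isolates a single tree.

Using many interchangeable modifications at once goes back to Kesten [14]. Passing from a tail ratio to Poisson statistics follows the scheme of Biskup and König [5], and Sznitman [17] obtains a spectral gap from a related deconcentration estimate. Section 3 builds on the decorated expander picture of [3]. The factor $4$ in Lemma 3.2 is familiar from doubly connected metric graphs [2].

### 1.5 Notation convention

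For a graph $\Gamma$, write $\mathcal E_\Gamma(f)=\sum_{uv\in E(\Gamma)}(f(u)-f(v))^2$. Norms refer to counting measure. We write $T$ for a Galton–Watson tree with Poisson$(\mu)$ offspring, $o$ for the root of a tree $t$, and $t_v$ for the subtree below $v$. The parameters $y$ and $\lambda$ are always related by $\lambda=y^{-2}$. Constants may depend on $c$ and on parameters already fixed. "With high probability" is abbreviated w.h.p.

## 2. Tail behavior of effective masses

For a finite rooted tree $t$, define recursively
$$M(t)=1+\sum_{v\text{ child of }o}g(M(t_v)),\qquad \rho(t)=\frac{y^2}{M(t)}, \tag{2.1}$$
where $g(x)=x/(1-\lambda x)$ for $x<y^2$ and $g(x)=\infty$ otherwise. We write $M_y,\rho_y$ when $y$ varies. Minimizing over one subtree at a time gives
$$\inf\{\mathcal E_t(f)-\lambda\|f\|^2: f(o)=1\}=-\lambda M(t). \tag{2.2}$$
Hence, for $x>0$, the lowest eigenvalue of the form $\mathcal E_t(f)+f(o)^2/x$ is below $\lambda$ if and only if $\rho(t)<x$. Note that $\rho_y$ is continuous and nondecreasing in $y$.

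When $\rho>0$, let $\varphi$ be the minimizer in (2.2), rescaled so that $\varphi(o)=\rho$. Then $(\lambda-L_t)\varphi=\delta_o$ and $\lambda\sum\varphi=1$. If $v$ is a child of $u$, then
$$\varphi(v)=\frac{\varphi(u)}{1-\lambda M(t_v)},\qquad \varphi(v)-\varphi(u)=\lambda\sum_{x\in t_v}\varphi(x)\in(0,1]. \tag{2.3}$$
Moreover $\rho=\langle\delta_o,(\lambda-L_t)^{-1}\delta_o\rangle$, and by interlacing $\lambda$ lies below all positive eigenvalues of $L_t$. The spectral decomposition therefore shows that, as long as $\rho>0$,
$$d\rho/d\lambda=-\|\varphi\|^2\quad\text{and}\quad\lambda\mapsto\lambda\rho\text{ is concave}. \tag{2.4}$$

The goal of this section is the following result. Put $H_y(x)=\mathbb P(\rho_y(T)<x)$ and $F(y)=e^{-b}H_y(1)$.

**Proposition 2.1.** *As $y\to\infty$:*

*(a) $F(y)=e^{-(\kappa+o(1))y}$.*

*(b) $H_y(x)\le Ce^{bx}F(y)$ for all $x>0$.*

*(c) For fixed $s\in\mathbb R$ and $x_0$, we have $H_{y+s}(x)=(1+o(1))e^{bx-\kappa s}F(y)$ uniformly in $0<x\le x_0$.*

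We prove (a) first, then describe the trees with small $\rho$, and finally prove (b) and (c) by changing the tree.

### 2.1 Large deviations

The size of $T$ has the Borel distribution, so $\mathbb P(|T|=j)\asymp j^{-3/2}e^{-\theta_*j}$ with $\theta_*=b+\mu-1$. On $[0,\theta_*]$, the convex function $\ell(\theta)=\log\mathbb Ee^{\theta|T|}$ increases from $0$ to $b$ and satisfies $\ell=\theta+\mu(e^\ell-1)$.

Put $\psi=b-\ell$. Define a decreasing function $\theta(a)$ by $a^2\theta(a)=\psi(\theta(a))$, with $\theta(\infty)=0$. Let
$$\Phi(a)=\int_0^a\theta(a')\,da',\qquad W(x)=y\,\Phi(x/y).$$
Computing the area under $\theta(\cdot)$ in two ways gives
$$\Phi(\infty)-\Phi(a)+a\theta(a)=\int_0^{\theta(a)}\sqrt{\psi(\theta)/\theta}\;d\theta\le2\sqrt{b\,\theta(a)}. \tag{2.5}$$
At $a=0$, the substitution $z=\mu e^{\ell(\theta)}$ shows that $\Phi(\infty)=\kappa$.

**Lemma 2.2.** *Fix $\delta\in(0,1/2)$ and write $M=M(T)$. For large $y$ and all $x$,*
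$$\mathbb P(M\ge x)\le C_\delta e^{-(1-\delta)W(x)}. \tag{2.6}$$
*Moreover, uniformly in $x<\infty$ and $0\le\theta\le\theta(x/y)$,*
$$\log\mathbb E[e^{(1-\delta)\theta M};M\le x]\le\ell(\theta)+o(1). \tag{2.7}$$

*Proof.* We use two deterministic bounds. First, $M(t)\ge|t|$, and induction on $|t|$ gives
$$M(t)\le g(M(t))\le\frac{|t|}{1-\lambda|t|^2}\qquad\text{if }|t|<y. \tag{2.8}$$
Second, $W'(x)=\psi(\theta(x/y))\,y^2/x^2$ and $y^2(1/x-1/g(x))\le1$, so
$$W(g(x))-W(x)\le\psi\big(\theta(g(x)/y)\big)\le b. \tag{2.9}$$

Let $T^h$ consist of generations $0,\dots,h$ of $T$. Put $M^h=M(T^h)$ and $Z_h=\mathbb Ee^{(1-\delta)W(M^h)}$. Set $\varepsilon=\sqrt{\delta/2}$ and $\beta=(1-\delta)/(1-\delta/2)\le1-\delta/2$.

Let $B$ be either $M^h$ or $g(M^h)$, and let $\theta\le\theta(x/y)$. If $|T^h|\le\varepsilon y$, then $(1-\delta)B\le\beta|T|$ by (2.8). Otherwise $B>\varepsilon y$, and on $\{B\le x\}$ we have $\theta B\le W(B)-c_\varepsilon y$, where $c_\varepsilon=\Phi(\varepsilon)-\varepsilon\theta(\varepsilon)>0$. Therefore
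$$\mathbb E[e^{(1-\delta)\theta B};B\le x]\le e^{\ell(\beta\theta)}+\eta_h,\qquad\eta_h=e^{b-c_\varepsilon y/2}Z_h. \tag{2.10}$$

Now consider $T^{h+1}$. Let $M_i$ be the masses at the children of the root, with $M_1$ the largest, and put $\theta_1=\theta(g(M_1)/y)$. By (2.9) and the concavity of $W$,
$$W(M^{h+1})\le W(M_1)+\psi(\theta_1)+\theta_1\Big(1+\sum_{i\ne1}g(M_i)\Big).$$
Sum over the choice of the first child using the Mecke formula. The other children form a Poisson process, to which we apply (2.10) with $x=g(M_1)$. The exponent multiplying $e^{(1-\delta)W(M_1)}$ is then at most
$$(1-\delta)\big(\psi(\theta_1)+\theta_1\big)+\mu\big(e^{\ell(\beta\theta_1)}-1\big)+\eta_h\le\beta\psi(\theta_1)+\ell(\beta\theta_1)+\eta_h\le\beta b+\eta_h.$$
Since $\mu=e^{-b}$, we obtain $Z_{h+1}\le e^{\theta_*}+e^{-\delta b/2+\eta_h}Z_h$.

For large $y$, induction gives $Z_h\le e^{\theta_*}/(1-e^{-\delta b/4})$ for all $h$. Letting $h\to\infty$ proves (2.6), and (2.10) gives (2.7). ∎

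*Proof of Proposition 2.1(a).* The upper bound follows from (2.6).

For the lower bound, consider the path from a vertex at depth $N$ up to the root. Deleting its edges leaves trees $T_0,\dots,T_N$, listed from the bottom. The expected number of vertices for which these trees satisfy a given condition equals $\mu^N$ times the probability of that condition for independent copies of $T$. The masses along the path satisfy
$$M_i=g(M_{i-1})+M(T_i)\ge M_{i-1}+\lambda M_{i-1}^2+|T_i|.$$

Fix $\Delta>0$ and an integer $m$, and write $\theta_j=\theta(j\Delta)$. Require $|T_0|\ge\Delta y$. For $j=1,\dots,m-1$, take a block of
$$N_j=\Big\lceil\frac{\Delta y}{(j\Delta)^2+\ell'(\theta_j)}\Big\rceil$$
steps, and require the sizes $|T_i|$ in that block to sum to at least $N_j\ell'(\theta_j)$. After block $j$ the mass is at least $(j+1)\Delta y$. By Cramér's theorem, the cost of this block, including the factor $\mu^{N_j}$, is
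$$N_j\big(\theta_j\ell'(\theta_j)+\psi(\theta_j)\big)+o(y)=\theta_j\Delta y+o(y).$$

Each further step lowers $1/M_i$ by at least $\lambda$ or makes $M_i$ infinite. So $\lceil y/(m\Delta)\rceil+1$ more steps make the mass infinite. Hence
$$\mathbb E[|T|;M=\infty]\ge\exp\Big(-y\Delta\sum_{j<m}\theta_j-\frac{by}{m\Delta}-o(y)\Big).$$
Put $C_0=4\kappa/\theta_*$. Trees with $|T|>C_0y$ contribute at most $e^{-3\kappa y}$ to the left side. Letting $\Delta\to0$ and $m\Delta\to\infty$ completes the proof. ∎

### 2.2 The spine

Fix $A\ge4$ with $\Phi(A)\ge0.9\kappa$. Call a vertex $v$ *heavy* if $M(t_v)\ge Ay$. Ancestors of heavy vertices are heavy.

**Definition 2.3.** A tree $t$ is *regular* if the following hold.

1. $|t|\le C_0y$.
2. No vertex has two heavy children.
3. All positive eigenvalues of $L_t$ exceed $\lambda$.

Under condition 2 the heavy vertices, if any, form a path $v_0=o,v_1,\dots,v_I$, which we call the *spine*.

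**Lemma 2.4.** *For large $y$, $\mathbb P(T\text{ is not regular})\le e^{-3\kappa y/2}$.*

*Proof.* Condition 1 is covered by the Borel tail. Condition 2 fails with probability at most $\mathbb E|T|\cdot\mathbb P(M\ge Ay)^2\le Ce^{-1.7\kappa y}$.

Suppose condition 3 fails, and take an eigenvector with eigenvalue in $(0,\lambda]$. Some edge separates a component of its positive set from a component of its negative set. Restricting the eigenvector to these components shows that both sides of the edge, rooted at its endpoints, have $\rho\le1$. By the Mecke formula and the re-rooting invariance of $T$, the expected number of such edges is
$$\mu\,\mathbb P(\rho\le1)\,\mathbb E[|T|;\rho\le1]\le e^{-(2-o(1))\kappa y}. \qquad ∎$$

Put $C_1=e^{2AC_0}$.

**Lemma 2.5.** *Let $t$ satisfy conditions 1 and 2 at $y$. Let $y'\ge y$, and evaluate $g,M,\rho,\varphi$ at $y'$. Every vertex $v$ that is not heavy satisfies $g(M(t_v))\le C_1|t_v|$.*

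*If $0<\rho\le y/A$, then the spine is nonempty and $I\ge y/(C_0C_1)-\rho$. Moreover, for $1\le m\le I$,*
$$\varphi(v_m)\le\rho+m,\qquad\max_{u\notin t_{v_m}}\varphi(u)\le C_1(\rho+m),\qquad\varphi(v_m)-\varphi(v_{m-1})\ge1-\frac{C_0C_1(\rho+m)}y.$$

*Proof.* By (2.3), a step to a vertex that is not heavy multiplies $\varphi$ by at most $(1-A/y)^{-1}$. There are at most $C_0y$ such steps on any path, so their product is at most $C_1$. This gives the first claim, since $g(M(t_v))$ is the sum of these products over $t_v$.

Steps along the spine increase $\varphi$ by at most $1$, which gives the two upper bounds. The two lower bounds then follow from (2.3) and $y'^{-2}\sum\varphi=1$. ∎

### 2.3 Environment changing argument

*Proof of Proposition 2.1(b), (c).* We proceed in three steps.

**Step 1: adding an edge above the root.** If some child of the root has $\rho<x+1$, then $\rho(T)<x$. Hence
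$$H_y(x)\ge1-e^{-\mu H_y(x+1)}. \tag{2.11}$$
For $x\le y^{3/2}$ we have $H_y(x+1)\le Ce^{-c'\sqrt y}$ by (2.6), so iterating (2.11) gives (b). For larger $x$, (b) follows from (a).

Conversely, in a regular tree the children of the root that are not heavy contribute $O(y)$ to $M$. So $\rho(T)<x$ forces the heavy child to have $\rho<x+1+o(1)$. Thus, for fixed $x,\eta>0$ and large $y$,
$$H_y(x)\le\mu H_y(x+1+\eta)+e^{-3\kappa y/2}.$$

Let $h$ be a subsequential limit of the monotone functions $H_y/F(y)$. The two inequalities give $h(x+1)=e^bh(x)$ at continuity points. Hence $\nu(dx)=e^{-bx}dh(x)$ is a $1$-periodic measure on $(0,\infty)$.

**Step 2: attaching leaves.** We show that the Fourier coefficient $\hat\nu(k)$ vanishes for every integer $k\neq0$. Fix $0<\xi\le1/(4C_0C_1)$ with $4\xi^2|k|\le1$, and put $m=\lfloor\xi y\rfloor$. Fix a large integer $K$ and then a much larger $X$.

The *window* of a tree is $\{v_m,\dots,v_{m+K-1}\}$. Call $t$ *admissible* if its heavy vertices form a path with $I\ge m+K$, and if the tree $t^\circ$ obtained by deleting all leaves attached to the window has at most $C_0y$ vertices. Let $N$ be the number of deleted leaves. By Lemma 2.5, regular trees with $0<\rho\le X$ are admissible.

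Adding or deleting leaves at the window does not change the set of heavy vertices. Indeed, the affected vertices are ancestors of $v_{m+K}$, which stays heavy. So the change can be undone in exactly one way. Consequently, given that $T$ is admissible and given $T^\circ$, the variable $N$ is Poisson with mean $K'=K\mu e^{-\mu}$.

Write $\rho^\circ=\rho(t^\circ)$. We claim that $\rho^\circ-N\le\rho(t)\le\rho^\circ$. We also claim that if $N\le K^2$ and $K^2+2<\rho^\circ\le X$, then
$$\rho(t)=\rho^\circ-uN+o(1),\qquad u=u(t^\circ)\in[\xi^2/5,\,2\xi^2]. \tag{2.12}$$

A leaf at $v$ acts as an extra mass $g(1)=1+o(1)$ at $v$. Switch these masses on continuously. While $\rho>0$, its derivative with respect to the mass at $v$ is $-\lambda\varphi(v)^2$. On the window, $\varphi(v)\le y/A+m+K\le y/2$. This proves the first claim.

For the second, let $S_i$ be $1$ plus the sum of $g(M)$ over the children of $v_i$ off the spine. For $j<m$,
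$$\varphi(v_{j+1})-\varphi(v_j)=1-\lambda\sum_{i\le j}S_i\varphi(v_i).$$
These $S_i$ are unaffected by the extra masses, and $\lambda m\sum_{i<m}S_i\le1/4$. Comparing with the function $\varphi^\circ$ of $t^\circ$ gives
$$\max_{j\le m}|\varphi(v_j)-\varphi^\circ(v_j)|\le2|\rho-\rho^\circ|\le2N.$$
So $\varphi=\varphi^\circ(v_m)+O(K^2)$ on the window. By Lemma 2.5, $m/2\le\varphi^\circ(v_m)\le m+X$. This proves (2.12) with $u=\lambda\varphi^\circ(v_m)^2$.

Now let
$$\Xi=F(y)^{-1}e^{(-b+2\pi ik)\rho(T)}\mathbf 1\{1<\rho(T)\le X\}.$$
Along the subsequence, $\mathbb E\,\Xi=X\hat\nu(k)+O(1)$. By (b), each unit interval of values of $\rho$ contributes at most $C$ to $\mathbb E|\Xi|$. We split $\mathbb E\,\Xi$ into four parts, writing $\varepsilon_K$ for quantities that tend to $0$ as $K\to\infty$.

- Trees that are not admissible contribute $o(1)$, by Lemma 2.4 and (a).
- For admissible trees, $\mathbb P(N=j,\rho\le x)\le(K^j/j!)\,H_y(x+j+1)$. By (b), those with $N>K^2$ contribute at most $\varepsilon_KX$.
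- Trees with $N\le K^2$ and $\rho^\circ\notin(K^2+2,X]$ have $\rho\le K^2+2$ or $\rho>X-K^2$. They contribute $O(K^2)$.
- For the remaining trees, use (2.12) and the identity
$$\big|\mathbb Ee^{(b-2\pi ik)uN}\big|=e^{-K'e^{bu}(1-\cos2\pi ku)}\,\mathbb Ee^{buN}.$$
Here $1-\cos2\pi ku$ is bounded below in terms of $\xi$, and $\mathbb E[e^{buN};N>K^2]\le\varepsilon_K$. So these trees contribute at most $(\varepsilon_K+o(1))\mathbb E|\Xi|$.

Divide by $X$, and let $X\to\infty$ and then $K\to\infty$. This gives $\hat\nu(k)=0$, so $\nu$ is a multiple of Lebesgue measure. Together with $h(x+1)=e^bh(x)$ and the normalization at $x=1$, we get $h(x)=e^{bx}$. This is (c) for $s=0$. Uniformity follows from monotonicity and, near $x=0$, from (2.11).

**Step 3: changing $y$.** Fix a small $\delta>0$, and put
$$y_\pm=(1\pm\delta)y,\qquad x_+=(1-\delta)\delta\kappa y/b,\qquad m=\lceil(1+\delta)\delta\kappa y/b\rceil.$$
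Consider the trees that are regular at $y_-$, satisfy $\rho_{y_+}\ge x_+$, and have $M_{y_-}(t_v)<\infty$ for all $v$ at depth $m$. By Lemma 2.4, (a) and (b), the other trees have probability at most
$$e^{-3\kappa y_-/2}+Ce^{bx_+}F(y_+)+\mu^mH_{y_-}(1)\le e^{-\kappa y-\kappa\delta^2y+o(y)},$$
which is negligible.

We claim that for the trees under consideration, whenever $y'=y+O(1)$ and $0<\rho_{y'}=O(1)$,
$$\frac{d\rho_{y'}}{dy'}=\frac{2\|\varphi\|^2}{y'^3}=(1+O(\delta))\frac\kappa b. \tag{2.13}$$
The first equality is (2.4). Write $\lambda',\lambda_\pm$ for the corresponding values of $\lambda$. Concavity of $\lambda\rho$ on $[\lambda_+,\lambda']$ gives
$$\lambda'\|\varphi\|^2\ge\frac{\lambda_+x_+-\lambda'\rho_{y'}}{\lambda'-\lambda_+}=(1+O(\delta))\frac{\kappa y}{2b}.$$

For the opposite bound, apply Lemma 2.5 at $y_-$ and let $t'=t_{v_m}$. The restriction of $\varphi$ to $t'$ is $J$ times the function $\varphi$ of $t'$, where $J=\varphi(v_m)-\varphi(v_{m-1})=1-O(\delta)$. In particular, $\rho_{y'}(t')\le(1+O(\delta))m$. Since $\rho_{y_-}(t')>0$, concavity on $[\lambda',\lambda_-]$ gives
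$$\lambda'\sum_{v\in t'}\varphi(v)^2\le\rho_{y'}(t')\Big(1+\frac{\lambda'}{\lambda_--\lambda'}\Big)\le(1+O(\delta))\frac{\kappa y}{2b}.$$
The vertices outside $t'$ contribute $O(\delta^2y^3)$ to $\|\varphi\|^2$, again by Lemma 2.5. This proves (2.13).

Since $\delta$ is arbitrary, (2.13) and the case $s=0$ give, for fixed large $x$,
$$\mathbb P(x<\rho_y<x+1)\sim\mathbb P\big(x<\rho_{y+s}-\kappa s/b<x+1\big).$$
Evaluating both sides by the case $s=0$ yields $F(y+s)\sim e^{-\kappa s}F(y)$. This proves (c). ∎

## 3. Candidate trees for localization

We use the following model of Ding, Lubetzky and Peres [8].

1. Draw a normal variable with mean $c-\mu$ and variance $1/n$. Draw $n$ independent Poisson variables with this parameter and keep those that are at least $3$, conditioned on their sum being even. The *kernel* $\mathcal K$ is the random multigraph (configuration model) with these degrees.
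2. Replace the edges of $\mathcal K$ by paths of independent lengths, equal to $j\ge1$ with probability $(1-\mu)\mu^{j-1}$. This gives $\mathcal C^\circ$.
3. Attach an independent copy $T_r$ of $T$ to each $r\in\mathcal C^\circ$.

By [8, Theorem 1], every graph property that holds w.h.p. in this model holds w.h.p. for $\mathcal C_n$. We work in the model unless stated otherwise. In this section $\deg$ and $\mathcal E$ refer to $\mathcal C^\circ$, and $\operatorname{vol}$ denotes total degree.

W.h.p. the kernel has order $n$ vertices and maximal degree at most $\log n$. It is also an expander [3]: there is $h_0>0$ such that at least $h_0\min(\operatorname{vol}Z,\operatorname{vol}Z^c)$ kernel edges leave each set $Z$ of kernel vertices. Finally, $|\mathcal C^\circ|/n$ converges in probability to a positive constant, and $\mathcal C^\circ$ converges locally in probability to a deterministic law, by local convergence of the configuration model [13].

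Given a set $U$ of kernel vertices, call the components of $\mathcal C^\circ\setminus U$ *pockets*. The *length* $\Lambda$ of a pocket is the number of edges meeting it. A pocket is *cyclic* if it contains a cycle. Let $\Lambda_r$ be the length of the pocket of $r$, with $\Lambda_r=1$ on $U$. Let $\mathcal H$ be the space of functions on $\mathcal C^\circ$ with $\sum_{u\in U}\deg(u)f(u)=0$.

The proofs of the next four lemmas are given in Section 3.1.

**Lemma 3.1.** *For each $\delta>0$ there is a choice of $U$, depending only on $\mathcal C^\circ$, such that the following hold on an event of probability tending to one.*

*(i) $\operatorname{vol}U\ge0.9\operatorname{vol}\mathcal K$, and*
$$\sum_{u\in U}\deg(u)f(u)^2\le C\mathcal E(f)\qquad(f\in\mathcal H). \tag{3.1}$$

*(ii) The kernel vertices in a pocket of length $\Lambda$ have volume at most $\delta\Lambda$.*

*Moreover, the expected number of pockets of length $\Lambda$ on this event is at most $Cne^{-(b-\delta)\Lambda}$. For cyclic pockets it is at most $Ce^{-(b-\delta)\Lambda}$.*

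We take $\delta<b/6$ and put $\omega=\log\log\log n$. Then $\sum_r\Lambda_r^4=O_{\mathbb P}(n)$, and w.h.p.
$$\max_r\Lambda_r\le3b^{-1}\log n,\qquad\text{the cyclic pockets have total length at most }\omega^{1/3}. \tag{3.2}$$

Let $G_P$ be the Green function of a pocket $P$, with zero boundary values on $U$.

**Lemma 3.2.** *If $P$ is not cyclic, $r\in P$ and $R=G_P(r,r)$, then $\Lambda\ge4R$ and $\sum_vG_P(r,v)\le R(\Lambda-2R)$.*

Let $G$ be the reproducing kernel of $(\mathcal H,\mathcal E)$, so that $G(r,r)=\sup_{f\in\mathcal H}f(r)^2/\mathcal E(f)$. Let $R_r$ be the effective resistance in $\mathcal C^\circ$ from $r$ to the vertices at distance at least $D$. Here $D=D_n\to\infty$ and $D\le\log\log n$.

**Lemma 3.3.** *W.h.p. $G(r,r)\le2\Lambda_r+C$ for all $r$. Moreover,*
$$\sum_{r,v}\deg(v)G(r,v)^2=O_{\mathbb P}(n),\qquad\sum_r\big(e^{2bG(r,r)}+e^{2bR_r}\big)=O_{\mathbb P}(n).$$
*There is a constant $c_*\in(0,\infty)$, depending only on $c$, such that in probability*
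$$\frac1n\sum_re^{bR_r}\to c_*,\qquad\frac1n\sum_r\big|e^{bG(r,r)}-e^{bR_r}\big|\to0.$$

Define $y_n=\inf\{y\ge1:c_*nF(y)\le1\}$ and $a_n=\kappa y_n$. By Proposition 2.1, $a_n\sim\log n$ and $c_*nF(y_n)\to1$.

From now on $y=y_n+s$ with $s$ fixed. We write $M_r,\rho_r$ for the values at $T_r$, and put $V_r=\lambda M_r=1/\rho_r$. Define
$$S=\{r:\rho_r<\Lambda_r/2+\omega\},\qquad S_1=\{r:\rho_r<G(r,r)+1/\omega\}.$$
The set $S_1$ consists of the candidates for localization.

**Lemma 3.4.** *If $\delta$ is small enough, then w.h.p. $\sum_{r\notin S}V_rf(r)^2\le0.8\,\mathcal E(f)$ for all $f\in\mathcal H$.*

**Proposition 3.5.** *W.h.p. $\langle f,Lf\rangle\ge\lambda\|f\|^2$ for every $f$ whose restriction to $\mathcal C^\circ$ lies in $\mathcal H$ and whose sum over $T_r$ vanishes for each $r\in S_1$. In particular, at most $|S_1|$ positive eigenvalues lie below $\lambda$.*

*Proof.* By Lemma 2.4, w.h.p. all the trees are regular. For $r\in S_1$ we then have $\mathcal E_{T_r}(f)\ge\lambda\sum_{T_r}f^2$. Applying (2.2) to the other trees, it suffices to show that $\sum_{r\notin S_1}V_rf(r)^2\le\mathcal E(f)$ on $\mathcal H$. Equivalently, the matrix
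$$Q=\big(\sqrt{V_r}\,G(r,v)\sqrt{V_v}\big)_{r,v\notin S_1}$$
should have norm at most $1$.

By Proposition 2.1(b), given the core we have $\mathbb P(r\in S)\le Cn^{-1}e^{b(\Lambda_r/2+\omega)}$. Lemma 3.1 then shows that w.h.p. $\Lambda_r\le3\omega$ for all $r\in S$.

The block of $Q$ indexed by vertices outside $S$ has norm at most $0.8$, by Lemma 3.4. For $r\in S\setminus S_1$, Lemma 3.3 gives
$$Q(r,r)\le\frac{G(r,r)}{G(r,r)+1/\omega}\le1-c'\omega^{-2}.$$

The remaining entries are off the diagonal and have an index in $S\setminus S_1$. Outside $S_1$ we have $V_v\le\omega$, so (2.6) gives $\mathbb E[V_v;v\notin S_1]\le C\lambda$. The trees are independent given the core. Hence the squared Hilbert–Schmidt norm of these entries, restricted as above to $\Lambda_r\le3\omega$, has conditional mean at most
$$C\omega e^{3b\omega}\lambda\cdot\frac1n\sum_{r,v}G(r,v)^2=o_{\mathbb P}(\omega^{-4}).$$
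Thus $\|Q\|\le1$ w.h.p. ∎

### 3.1 Proof of Lemmas 3.1, 3.2, 3.3 and 3.4

*Proof of Lemma 3.1.* Call a kernel edge *long* if its length exceeds a large constant $k_0$, and *short* otherwise. Start with $U=V(\mathcal K)$. As long as possible, remove from $U$ a connected set $Y$ with $\operatorname{vol}Y\le\frac12\operatorname{vol}U$ that is joined to $U\setminus Y$ by fewer than $\frac{h_0}2\operatorname{vol}Y$ short edges.

Let $Z$ be the union of the removed sets. At all times, at most $\frac{h_0}2\operatorname{vol}Z$ short edges join $Z$ to $U$. Suppose $\operatorname{vol}Z$ exceeds $0.1\operatorname{vol}\mathcal K$ at some step. At the first such step it is at most $0.55\operatorname{vol}\mathcal K$, and expansion produces at least $h_0\operatorname{vol}\mathcal K/40$ long edges. For large $k_0$, this w.h.p. does not happen.

When the procedure stops, the short edges inside $U$ have conductance at least $h_0/2$ with respect to $\deg$. Cheeger's inequality, followed by Cauchy–Schwarz along the short edges, gives (3.1).

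A pocket is of one of two kinds. It may be the interior of a single kernel edge, in which case all claims are immediate. Otherwise it consists of a component $Z'$ of $Z$ and the interiors of the kernel edges meeting $Z'$. Since $Z'$ is a union of removed sets, expansion shows that at least $h_0m/2$ long edges leave it, where $m=\operatorname{vol}Z'$. Hence $m\le2\Lambda/(h_0k_0)$, which gives (ii).

It remains to count. Let $\mathcal K$ have $N$ vertices, and describe a connected set of volume $m$ with $j$ vertices through a spanning tree. There are at most $2^m$ choices for the degrees, $4^m$ for the half-edges used, and $N^j$ for the vertices. The $j-1$ prescribed pairings occur with probability at most $N^{1-j}$, since the minimal degree is $3$. So the expected number of such sets is at most $N8^m$. If the set must span an extra edge, it is at most $m^28^m$.

The edges meeting the set, at most $m$ in number, have total length $\Lambda$ with probability at most $\mu^{\Lambda-m}\sum_{i\le m}\binom\Lambda i$. Summing over $m\le2\Lambda/(h_0k_0)$ with $k_0$ large gives the stated bounds. ∎

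*Proof of Lemma 3.2.* Let $\gamma=G_P(r,\cdot)$, which takes values in $[0,R]$. For an edge $e$ meeting $P$, let $j_e$ be the drop of $\gamma$ across $e$, and let $\bar\gamma_e$ be the mean of its endpoint values.

For $0<x<R$, the set $\{\gamma>x\}$ spans a forest and its vertices have degree at least $2$. So at least two edges leave it. Their drops sum to $1$, hence the reciprocals of the drops sum to at least $4$. For any nonnegative affine function $q$ on $[0,R]$, this gives
$$\sum_eq(\bar\gamma_e)\ge\int_0^Rq(x)\sum_{e\text{ leaving }\{\gamma>x\}}\frac1{j_e}\,dx\ge4\int_0^Rq(x)\,dx.$$
Take $q=1$ and $q(x)=1-x/R$, and note that $\sum_v\gamma(v)\le\sum_e\bar\gamma_e$. ∎

*Proof of Lemma 3.3.* For $f\in\mathcal H$, write $f=f_0+f_1$, where $f_0=0$ on $U$ and $f_1$ is harmonic off $U$. Then $\mathcal E(f_0)\le\mathcal E(f)$, and $\max f_1^2\le C\mathcal E(f)$ by (3.1). Thus $G(r,r)\le2\Lambda_r+C$. Outside cyclic pockets, Lemma 3.2 improves this to $G(r,r)\le\Lambda_r/3+C$. With Lemma 3.1 and (3.2), we get $\sum_re^{2bG(r,r)}=O_{\mathbb P}(n)$.

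For each pocket $P$, fix a neighbor $u_P\in U$, and let $\mathcal E_P$ be the energy on the edges meeting $P$. Then
$$\max_Pf^2\le2f(u_P)^2+2\Lambda\,\mathcal E_P(f). \tag{3.3}$$
Summing over pockets and using (3.1) gives $\sum_r\deg(r)f(r)^2/\Lambda_r^2\le C\mathcal E(f)$. By duality, $G\le C\operatorname{diag}(\Lambda_r^2/\deg(r))$ as quadratic forms. Taking Hilbert–Schmidt norms, we obtain $\sum_rq_r^2\le C\sum_r\Lambda_r^4$, where $q_r^2=\sum_v\deg(v)G(r,v)^2$.

We now compare $G(r,r)$ with $R_r$. Balls of radius $D$ have volume $n^{o(1)}$. Subtracting a constant of size $n^{-1+o(1)}$ from the equilibrium potential of $r$ in its ball produces an element of $\mathcal H$. Hence $R_r\le G(r,r)+o(1)$ uniformly in $r$.

In the other direction, multiply $G(r,\cdot)$ by $(1-\operatorname{dist}(r,\cdot)/D)_+$. The product equals $G(r,r)$ at $r$ and has energy at most $(\sqrt{G(r,r)}+q_r/D)^2$. It follows that $\sqrt{G(r,r)}\le\sqrt{R_r}+q_r/D$.

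These comparisons also hold for fixed $D$. In that case, the empirical law of the $R_r$ converges in probability to a deterministic law, by local convergence. Therefore so does the empirical law of the $G(r,r)$, and its limit is the $D\to\infty$ limit of those laws. The bound on $\sum_re^{2bG(r,r)}$ supplies the uniform integrability needed for the remaining claims. ∎

*Proof of Lemma 3.4.* Recall that $n=e^{(\kappa+o(1))y}$, and that all pocket lengths are $O(y)$ by (3.2). By (2.6) and a union bound, w.h.p. no pocket contains two vertices with $M_v\ge Ay$. Apply (2.7) with $x=Ay$ and Chernoff's bound. This gives a constant $C_2$, independent of $\delta$, such that w.h.p. in every pocket the masses other than the largest sum to at most $C_2y$. In particular,
$$\sum_{v\in P\setminus S}V_v\le2/\omega. \tag{3.4}$$

We claim that w.h.p., for every pocket $P$ and every $r\in P$,
$$\sum_{v\in P\setminus S}G_P(r,v)V_v\le3/4. \tag{3.5}$$

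*Cyclic pockets.* The sum is at most $\Lambda^2/\omega\to0$, by (3.2).

*Other pockets with $\Lambda\le y/C_2$.* Here $G_P\le\Lambda/4$. The vertex of largest mass contributes at most $1/2$ if it is outside $S$. The other vertices contribute at most $1/4$ in total.

*Other pockets with $\Lambda>y/C_2$.* We bound the sum over all $v\in P$. Put $R=G_P(r,r)$, and let $v^*$ be a vertex of largest mass. Consider the event that $M_{v^*}\in(j-1,j]$, where $j\le y^2$. Put $a=j/y$ and $\theta=\theta(a)$. If (3.5) fails, then
$$\sum_{v\ne v^*}\frac{G_P(r,v)}RM_v>\frac{3y^2}{4R}-ay.$$

Apply (2.6) to $v^*$, and Chernoff's bound with parameter $(1-\delta)\theta$ to the other vertices. By (2.7), the convexity of $\ell$ and Lemma 3.2, the conditional probability of this event given the core is at most
$$\exp\Big\{-(1-\delta)\Big[y\Phi(a)-a\theta y+\frac{3\theta y^2}{4R}\Big]+\ell(\theta)(\Lambda-2R)+o(y)\Big\}.$$
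The case $M_{v^*}>y^2$ obeys the same bound with $\theta=0$ and the bracket equal to $\kappa y$.

We multiply by the expected number of pockets of length $\Lambda$, which is at most $Cne^{-(b-\delta)\Lambda}$. Since $\Lambda\ge4R$,
$$b\Lambda-\ell(\theta)(\Lambda-2R)\ge2bR+\psi(\theta)\Lambda/2.$$
By (2.5) and the arithmetic–geometric mean inequality,
$$y\Phi(a)-a\theta y+\frac{3\theta y^2}{4R}+2bR+\frac{\psi(\theta)\Lambda}2\ \ge\ \Big[\kappa+(\sqrt6-2)\sqrt{b\theta}+\frac{\psi(\theta)}{2C_2}\Big]y.$$
The last bracket is at least $\kappa+c'$ for all $\theta\in[0,\theta_*]$, where $c'>0$ does not depend on $\delta$. There are only polynomially many in $y$ choices of $\Lambda,r,v^*,j$. So the expected number of failures is at most $e^{-c'y+O(\delta y)+o(y)}$, which tends to $0$ for small $\delta$. This proves (3.5).

Finally, decompose $f=f_0+f_1$ as in the previous proof. The spectral radius of a nonnegative matrix is at most its largest row sum, so (3.5) gives $\sum_{r\notin S}V_rf_0(r)^2\le\frac34\mathcal E(f)$. The maximum principle, (3.4) and (3.1) give $\sum_{r\notin S}V_rf_1(r)^2\le C\mathcal E(f)/\omega$. The triangle inequality finishes the proof. ∎

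## 4. Eigenvector localization

Let $D\to\infty$ so slowly that the proportion of core vertices whose $D$-ball has volume above $\log\log n$ tends to $0$ in probability. Let $\sigma_r$ be the lowest eigenvalue of the form $\mathcal E_{T_r}(f)+f(r)^2/R_r$ on $T_r$. Thus $\sigma_r<\lambda$ if and only if $\rho_r<R_r$. Write $\sigma_{(1)}\le\sigma_{(2)}\le\cdots$ for the ordered values. These quantities depend only on the graph, so they are also defined for $\mathcal C_n$.

**Lemma 4.1.** *Both in the model and in $\mathcal C_n$, the points $\kappa\sigma_r^{-1/2}-a_n$ converge in law, on every half-line $(x,\infty)$, to a Poisson process of intensity $e^{-x}dx$.*

*Proof.* By Proposition 2.1 and Lemma 3.3, for each fixed $s$,
$$\sum_rH_{y_n+s}(R_r)\to e^{-\kappa s},\qquad\max_rH_{y_n+s}(R_r)\to0 \tag{4.1}$$
in probability. In the model, the trees are independent given the core, and the claim follows.

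Now condition $\mathcal C_n$ on its vertex set and its 2-core. The pendant trees form a uniform rooted forest. Their shapes therefore have the law of $|\mathcal C^\circ|$ independent copies of $T$, conditioned on having total size $|\mathcal C_n|$.

Three facts transfer from the model: (4.1), the estimate $|\mathcal C_n|-|\mathcal C^\circ|/(1-\mu)=O_{\mathbb P}(\sqrt n)$, and the bound $\max_r|T_r|\le C\log n$ w.h.p. By the local limit theorem, the conditioning changes the probability that a fixed number of roots carry prescribed trees of size $O(\log n)$ by a factor $1+o(1)$, uniformly. So the factorial moments of the counts of such trees have the same limits as in the model. ∎

*Proof of Theorem 1.1.* We work in the model, with $y=y_n+s$. Let $S_0=\{r:\sigma_r<\lambda\}$. By Proposition 2.1 and Lemma 3.3,
$$\mathbb E\big[\,|S_0\triangle S_1|\;\big|\;\mathcal C^\circ\big]=\sum_r\big|H_y(G(r,r)+1/\omega)-H_y(R_r)\big|\to0$$
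in probability. Hence Proposition 3.5 gives, w.h.p.,
$$\#\{j:\lambda_j<\lambda\}\le|S_0|. \tag{4.2}$$

We next construct test functions. By Proposition 2.1(b), Lemma 3.3 and Cauchy–Schwarz, w.h.p. the $D$-ball of every $r\in S_0$ has volume at most $\log\log n$. Also, w.h.p. distinct points of $S_0$ are more than $2D+1$ apart, since the expected number of closer pairs is $n^{-1+o(1)}$.

For $r\in S_0$, let $f_r$ be the normalized eigenvector for $\sigma_r$ on $T_r$. Extend it to the core as $f_r(r)$ times the equilibrium potential of $r$ in its $D$-ball, and as a constant on each of the other pendant trees. Then $\langle f_r,Lf_r\rangle=\sigma_r$ and $f_r(r)^2\le\lambda D$. Consequently,
$$\sum_{v\notin T_r}f_r(v)^2\le\lambda D\cdot C_0y\log\log n=o(1). \tag{4.3}$$

The supports of the $f_r$ are disjoint, non-adjacent, and of size at most $(\log n)^2$. So their projections on the constants are negligible, and the min-max principle gives
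$$\lambda_j\le(1+n^{-1/2})\sigma_{(j)}\qquad(j\le|S_0|). \tag{4.4}$$

Apply (4.2) and (4.4) along a fine finite grid of values of $s$, and use the tightness in Lemma 4.1. For each fixed $j$ we obtain $\lambda_j^{-1/2}-\sigma_{(j)}^{-1/2}\to0$ in probability. This statement transfers to $\mathcal C_n$, and Lemma 4.1 proves (a).

For (b), let $r_j$ be the root with $\sigma_{r_j}=\sigma_{(j)}$. Center and normalize $f_{r_j}$, and expand the result as $\sum_i\alpha_iw_i$. By the preceding paragraph,
$$\sum_i\alpha_i^2(\lambda_i-\lambda_j)\le o_{\mathbb P}\big((\log n)^{-3}\big).$$
By (a), $(\log n)^3(\lambda_j-\lambda_1)$ is tight, and $(\log n)^3(\lambda_{j+1}-\lambda_j)$ has an almost surely positive limit in law.

Suppose inductively that $w_i=\pm f_{r_i}+o_{\mathbb P}(1)$ for $i<j$. The supports are disjoint, so $\alpha_i\to0$ for $i<j$. The last display then forces $\sum_{i>j}\alpha_i^2\to0$. Hence $w_j=\pm f_{r_j}+o_{\mathbb P}(1)$. Together with (4.3), this proves (b) in the model, and therefore for $\mathcal C_n$. ∎

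## 5. Relaxation time of simple random walk

*Proof of Corollary 1.2.* Let $d(v)$ be the degree of $v$ in the whole graph. Put $\|f\|_d^2=\sum_vd(v)f(v)^2$ and $\mathcal D(f)=\langle f,Lf\rangle$. Then
$$t_{\rm rel}=\sup_f\ \min_{a\in\mathbb R}\ \frac{\|f-a\|_d^2}{\mathcal D(f)}.$$

Orient the edges of the pendant trees away from the core, and orient each subdivided kernel edge consistently. Every vertex outside the kernel is then the head of exactly one edge. A kernel vertex $u$ is the head of at most $\deg(u)$ edges, where $\deg$ is the degree in the core. Compare $f^2$ at the two ends of each edge and apply Cauchy–Schwarz. This gives
$$\big|\,\|f\|_d^2-2\|f\|^2\big|\le\sqrt{2\mathcal D(f)}\,\|f\|_d+2\sum_{u\in\mathcal K}\deg(u)f(u)^2. \tag{5.1}$$

For the lower bound on $t_{\rm rel}$, take $f=f_{r_1}$. Both terms on the right of (5.1) are $o_{\mathbb P}(1)$, and the degree-weighted mean of $f$ is negligible. Hence $t_{\rm rel}\ge(2-o_{\mathbb P}(1))/\sigma_{(1)}$.

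For the upper bound, subtract a constant so that the restriction of $f$ to the core lies in $\mathcal H$. For large $s$, the set $S_1$ is empty with probability close to one. Proposition 3.5 therefore gives, uniformly in $f$,
$$\|f\|^2\le(1+o_{\mathbb P}(1))\,\kappa^{-2}(\log n)^2\,\mathcal D(f).$$
By Lemma 3.1, (3.2) and (3.3),
$$\sum_{u\in\mathcal K}\deg(u)f(u)^2\le\big(C\log n+18\,\delta b^{-2}(\log n)^2\big)\mathcal D(f).$$
Insert these bounds into (5.1). Since $\delta$ can be taken arbitrarily small, $t_{\rm rel}\le(2\kappa^{-2}+o_{\mathbb P}(1))(\log n)^2$. Both bounds transfer from the model to $\mathcal C_n$. ∎
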